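\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\av}{\mathsf{Av}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\tree}[1]{\langle #1\rangle}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lLo}{\mathring{\mathsf{L}}}
\newcommand{\lI}{\mathsf{I}}
\newcommand{\lIo}{\mathring{\mathsf{I}}}

\title{A counter automaton and the growth of\\ 1324-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that at most $12.1^n$ permutations of length $n$ avoid $1324$, so that $\gr(\av(1324))\leq 12.1$. Each cell of the staircase decomposition is encoded by a plane forest. We give an explicit weighting of forests under which the weight of a cell is at least the total weight of all the ways to attach the next cell. The weighting is computed by an automaton with one counter, which allows us to exclude forbidden factors of unbounded length. The numerical part of the proof is short enough to check on a calculator.
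\end{abstract}

\section{Introduction}

Up to symmetry, $1324$ is the only pattern of length four for which the growth rate of the avoiding permutations is unknown. From the first fifty terms of the counting sequence, Conway, Guttmann and Zinn-Justin~\cite{cgz} estimate it to be about $11.60$. Bevan, Brignall, Elvey Price and Pantone~\cite{bbep} proved that it is at least $10.271$, and a preprint of Norton~\cite{norton} raises this to $10.412$.

This paper concerns upper bounds. Claesson, Jel\'inek and Steingr\'imsson~\cite{cjs} obtained $16$ by splitting a $1324$-avoider into a red $132$-avoider and a blue $213$-avoider. B\'ona~\cite{bona1,bona2} encoded this colouring by a pair of words with a forbidden factor, and reached $13.74$. The staircase decomposition and the enumeration of dominoes in~\cite{bbep} gave $13.5$. Brignall~\cite{brignall} then combined dominoes with B\'ona's forbidden factor by means of shuffle automata, obtaining $13.167248$. Several further improvements have been announced. They are surveyed by Kleiner and Mansour~\cite{km}, whose own bound of $12.863201$ comes from a transfer matrix with $2500$ states. We show that
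\[
 \gr(\av(1324))\leq 12.1 .
\]

The arguments of~\cite{cjs,bona1,bona2,bbep,brignall,km} treat all the red points together and all the blue points together. We instead keep the cells of the staircase apart and attach them one at a time, so that a single inequality handles both the horizontal and the vertical interleavings. In proving this inequality we exclude an infinite family of factors, each consisting of a blue letter, a whole domino, and a red letter. B\'ona's factor is the one whose domino is empty.

Several ingredients come from earlier work. The staircase, the dominoes and the description of a cell by arcs are from~\cite{bbep}, and the view of a $1324$-avoider as a sequence of interleaved trees goes back to Bevan~\cite{bevan}. A staircase in which every interleaving starts in the earlier cell was recently used by B\'ona~\cite{bona3} for a different purpose. Our norm plays the part of the state weightings in~\cite{brignall}. Restrictions reaching beyond two adjacent letters also appear in~\cite{bona2}, and in the `reserve tests' of~\cite{km}.

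\paragraph{Declaration of AI use}
This paper was produced by an AI language model. The arithmetic was carried out without software and has not been formally verified. All the data needed to repeat it are printed here.

\paragraph{Organisation of this paper}
Section~\ref{sec:prelim} reduces the problem to an inequality for weighted forests and defines our weighting. Section~\ref{sec:dominoes} gives lower bounds on the weight of the dominoes with a prescribed red cell. Section~\ref{sec:automaton} introduces the counter automaton, and Section~\ref{sec:bound} combines these parts to prove the upper bound. Section~\ref{sec:conclusion} discusses what the method loses. An appendix contains two small tables.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations, forests and dominoes}

We identify a permutation with its plot. Write $\av_n(1324)$ for the set of permutations of length $n$ having no subsequence order isomorphic to $1324$, and put
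\[
 \gr(\av(1324))=\limsup_{n\to\infty}|\av_n(1324)|^{1/n}.
\]
The direct and skew sums are denoted by $\oplus$ and $\ominus$. A nonempty permutation is \emph{skew indecomposable} if it is not the skew sum of two nonempty permutations.

A \emph{forest} is a finite, possibly empty, sequence of rooted plane trees, and $|\sigma|$ is the number of vertices of the forest $\sigma$. Let $\tree\alpha$ be the tree formed by placing a new root above the forest $\alpha$. Every nonempty forest can be written uniquely as $\tree\alpha\beta$. A vertex is \emph{internal} if it has a child, and is a \emph{leaf} otherwise. It is \emph{final} if it has no sibling to its right, where the roots count as siblings of one another.

The rule $\tree\alpha\beta\mapsto(\alpha\oplus1)\ominus\beta$ is the usual bijection from forests to $132$-avoiders. Reading the points from left to right gives the postorder of the forest, reading from top to bottom gives the preorder, and the descendants of a point are the points southwest of it. Reflection in the antidiagonal fixes $1324$, exchanges $132$ with $213$, and exchanges the two reading orders. We encode a $213$-avoider by the forest of its reflection. Its points therefore appear from left to right in preorder, with descendants lying to the northeast.

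A \emph{domino} is a $1324$-avoider divided by a horizontal line into a lower, \emph{red}, cell avoiding $132$ and an upper, \emph{blue}, cell avoiding $213$. It is determined by its red forest $\sigma$, its blue forest $\tau$, and a shuffle of the postorder of $\sigma$ with the preorder of $\tau$. Call such a shuffle \emph{admissible} if it has no subsequence
\begin{equation}\label{eq:forbidden}
 v\;b\;v'\;b'
\end{equation}
in which $v$ is a descendant of $v'$ in $\sigma$ and $b'$ is a descendant of $b$ in $\tau$. These four points would form a $1324$, so the shuffle of a domino is admissible. Let $s(\sigma,\tau)$ be the number of admissible shuffles, and let $s^*(\sigma,\tau)$ be the number of these that do not begin with a blue vertex.

\subsection{The staircase}

\begin{proposition}\label{prop:staircase}
Let $z>0$, and let $p$ be a positive function on forests with $p(\emptyset)=1$. Suppose that, for every nonempty forest $\sigma$,
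\begin{equation}\label{eq:super}
 \sum_\tau s^*(\sigma,\tau)\,z^{|\tau|}p(\tau)\leq p(\sigma).
\end{equation}
Then the sum of $z^{|\pi|}$ over all skew indecomposable $1324$-avoiders $\pi$ is at most $\sum_\alpha z^{|\alpha|+1}p(\tree\alpha)$.
\end{proposition}

\begin{proof}
We divide $\pi$ into cells, starting at the bottom right. Let $C_1$ consist of the last point and all points below it. Given a nonempty cell $C_k$, define $C_{k+1}$ as follows.
\begin{itemize}
\item If $k$ is odd, take the unused points to the right of the leftmost point of $C_k$.
\item If $k$ is even, take the unused points below the highest point of $C_k$.
\end{itemize}
By induction, the points still unused after step $k$ lie above $C_1\cup\dots\cup C_k$ when $k$ is odd, and to its left when $k$ is even. Hence the points unused after step $k+1$ lie northwest of $C_1\cup\dots\cup C_k$. As $\pi$ is skew indecomposable, no points remain when we first meet an empty cell.

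The cell $C_1$ avoids $132$, and its forest is a single tree. Each even cell lies northeast of a point of the previous cell, and so avoids $213$. Each later odd cell lies southwest of a point of the previous cell, and so avoids $132$. For odd $k$, the pair $(C_k,C_{k+1})$ is thus a domino with red cell $C_k$, and its shuffle begins with a red vertex. For even $k$, the same holds after reflection. Since nonconsecutive cells are in skew order, the forests and shuffles determine $\pi$.

For $\sigma\neq\emptyset$, consider all ways to follow $\sigma$ by at most $k$ further nonempty forests, each joined to its predecessor by an admissible shuffle that begins in the predecessor. Let $F_k(\sigma)$ be their total weight, where each new vertex has weight $z$. Then $F_0(\sigma)=1$ and
\[
 F_{k+1}(\sigma)=1+\sum_{\tau\neq\emptyset}s^*(\sigma,\tau)z^{|\tau|}F_k(\tau).
\]
The term $\tau=\emptyset$ in~\eqref{eq:super} equals $1$, so induction gives $F_k(\sigma)\leq p(\sigma)$ for all $k$. Summing over the first cell completes the proof.
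\end{proof}

\subsection{The weighting and an overview of the method}

For the rest of the paper we fix $z=1/12.1$, together with the exact values
\begin{gather*}
 A=2.462,\qquad a_0=1.489,\qquad a_1=1.4845,\qquad B_0=0.9825,\qquad B_1=0.9875,\\
 r=1.3175,\qquad R=1.382,\qquad \rho=1.588 .
\end{gather*}
If $\sigma$ has $f$ final and $g$ non-final vertices, put $q(\sigma)=r^fR^g$. Let $j(\alpha)=0$ if $\alpha=\emptyset$, and $j(\alpha)=1$ otherwise. Define $p(\emptyset)=1$ and
\begin{equation}\label{eq:p}
 p(\tree\alpha\beta)=p(\alpha)\,\hat p_{j(\alpha)}(\beta),
 \qquad\text{where}\qquad
 \hat p_j(\beta)=
 \begin{cases}
  a_j,&\beta=\emptyset,\\
  Ap(\beta)-B_jq(\beta),&\beta\neq\emptyset.
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:p}
If $\sigma=\tree{\alpha_1}\cdots\tree{\alpha_k}$ has $f$ final and $g$ non-final vertices, then
\[
 q(\sigma)\leq a_1^f\rho^g\leq p(\sigma)\leq A^kp(\alpha_1)\cdots p(\alpha_k)\leq A^{|\sigma|}.
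\]
\end{proposition}

\begin{proof}
We claim that $p(\beta)\geq(a_0/r)q(\beta)$ for every nonempty $\beta$. Since $A-B_1r/a_0>\rho$, this implies $\hat p_j(\beta)\geq\rho\,p(\beta)$. The claim is an equality for a single vertex, and follows in general by induction from~\eqref{eq:p}, because $a_1>r$ and $\rho>R$. The stated bounds now follow from~\eqref{eq:p}, using $a_1\leq a_0\leq A$.
\end{proof}

Our aim is to prove~\eqref{eq:super} for this weighting. We write the blue forest as a word in four letters, and use an automaton to extend the weighting to arbitrary words. If there were no restrictions, the blue letters following one red vertex would multiply the total weight by a factor of at most $\lambda$, where $\lambda$ is slightly smaller than $A$. From this we subtract the words in which one of these letters starts an occurrence of~\eqref{eq:forbidden}. The subtracted term counts dominoes whose red cell is the forest $\beta$ to the right of that vertex. It supplies the term $-B_jq(\beta)$ in~\eqref{eq:p}, and when $\beta=\emptyset$ it lowers $\lambda$ to $a_j$. We therefore need \emph{lower} bounds for dominoes.

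\section{Weighted dominoes}\label{sec:dominoes}

In this section only, give each blue leaf weight $x=z\rho$, each blue internal vertex weight $y=za_1$, and each blue root an additional factor $u>0$. For a fixed red forest $\sigma$, let $Y_\sigma(u)$ be the total weight of its admissible shuffles with all blue forests. Let $Z_\sigma(u)$ be the contribution of those not beginning with a blue vertex, so that $Z_\emptyset(u)=1$.

At $u=1$, the total weight $T$ of all trees is the smaller solution of $T=x+yT/(1-T)$. Thus $Y_\emptyset(u)=1/(1-Tu)$. Put $c=T/x$. Numerically,
\[
 T\approx0.1534842,\qquad c\approx1.169495 .
\]
The series $Y_\sigma(u)$ converges whenever $Tu<1$. Indeed, $s(\sigma,\tau)\leq(|\tau|+1)^{|\sigma|}$, and $Y_\emptyset(u)$ remains finite if $x$ and $y$ are slightly increased.

\begin{proposition}\label{prop:kernel}
Let $K(u)=1-xu-yu/(u-1)$. For $0<u<1/T$,
\begin{equation}\label{eq:product}
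 Z_{\tree\alpha\beta}(u)=Z_\alpha(u)Y_\beta(u).
\end{equation}
Moreover $Y_\sigma(1)=Z_\sigma(c)/(1-T)$, and if $u\notin\{1,c\}$ then
\begin{equation}\label{eq:kernel}
 Y_\sigma(u)=\frac{Z_\sigma(u)}{K(u)}+\left(\frac1{1-Tu}-\frac1{K(u)}\right)Z_\sigma(c).
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be the root of $\tree\alpha$. A shuffle counted by $Z_{\tree\alpha\beta}$ begins with $v$ or with a descendant of $v$. By admissibility, every blue vertex before $v$ has all its descendants before $v$. Cutting at $v$ therefore splits the blue forest between two trees, and leaves shuffles counted by $Z_\alpha$ and $Y_\beta$. Any two such shuffles can be joined, which proves~\eqref{eq:product}.

If a shuffle begins with a blue vertex, then that vertex is a root and takes no part in~\eqref{eq:forbidden}. Such a shuffle is obtained from an arbitrary admissible shuffle, with $k$ blue trees say, by adding a new root above the first $d$ of them, where $0\leq d\leq k$. Separating the case $d=0$, we get
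\[
 Y_\sigma(u)=Z_\sigma(u)+xuY_\sigma(u)+yu\,\frac{Y_\sigma(u)-Y_\sigma(1)}{u-1},
\]
or $K(u)Y_\sigma(u)=Z_\sigma(u)-yuY_\sigma(1)/(u-1)$. We apply the kernel method. The equation for $T$ says that $yc/(c-1)=1-T$, so $K(c)=0$, and substituting $u=c$ gives $Y_\sigma(1)$. It follows that $Y_\sigma(u)-Z_\sigma(u)/K(u)$ is $Z_\sigma(c)$ multiplied by a function independent of $\sigma$. The case $\sigma=\emptyset$ identifies this function.
\end{proof}

We require two values of $u$, namely $u_0=A/\rho$ and $u_1=R/\rho$. They satisfy $u_1<1<c<u_0<1/T$. Put
\[
 t_0=1.31226,\qquad t_1=1.3767,\qquad H=0.9053,\qquad\theta=0.9288 .
\]

\begin{proposition}\label{prop:domino}
If $\sigma$ has $f$ final and $g$ non-final vertices, and $m=f+g$, then
\[
 Y_\sigma(u_0)\geq t_0^ft_1^g\bigl(t_0+H(1-\theta^m)\bigr),
 \qquad
 Y_\sigma(u_1)\geq
 \begin{cases}
  1.15416,&m=0,\\
  1.3688\cdot1.186^{m-1},&m\geq1.
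 \end{cases}
\]
\end{proposition}

\begin{proof}
We use the following values, given to six decimal places.
\[
\begin{array}{c|cccc}
 u&u_1&1&c&u_0\\\hline
 1/(1-Tu)&1.154166&1.181313&1.218768&1.312265\\
 1/K(u)&0.585188&&&2.217635
\end{array}
\]
For a function $F$, write $\partial F=F(u_0)-F(c)$. Equation~\eqref{eq:kernel} expresses $Y_\sigma(u_0)$ as a positive combination of $Z_\sigma(u_0)$ and $\partial Z_\sigma$, and gives
\begin{equation}\label{eq:Y}
 Y_\sigma(u_0)\geq t_0Z_\sigma(u_0)+H\,\partial Z_\sigma .
\end{equation}
Since $Y_\sigma$ is convex, Proposition~\ref{prop:kernel} also gives
\begin{equation}\label{eq:dY}
 \partial Y_\sigma\geq\frac{u_0-c}{u_0-1}\bigl(Y_\sigma(u_0)-Y_\sigma(1)\bigr)
 \geq0.09\,Z_\sigma(u_0)+1.44\,\partial Z_\sigma .
\end{equation}

Write $t(\sigma)=t_0^ft_1^g$. Say that a nonnegative function $F$ has \emph{type} $(t,m)$ if $F(u_0)\geq t$ and $\partial F\geq t(1-\theta^m)$. By~\eqref{eq:Y}, the first assertion follows if $Z_\sigma$ has type $(t(\sigma),|\sigma|)$. We prove this by induction, the case $\sigma=\emptyset$ being clear.

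If $F$ and $G$ have types $(t,m)$ and $(t',m')$, then $FG$ has type $(tt',m+m')$. Indeed, with $d=t(1-\theta^m)$ and $d'=t'(1-\theta^{m'})$,
\[
 \partial(FG)\geq F(u_0)d'+G(u_0)d-dd'\geq tt'(1-\theta^{m+m'}).
\]
By~\eqref{eq:product}, it therefore suffices to show that $Y_\emptyset$ has type $(t_0,1)$, and that $Y_\beta$ has type $(t_1t(\beta),m+1)$ when $|\beta|=m\geq1$. The first holds because $\partial Y_\emptyset>0.09349>t_0(1-\theta)$. The second follows from the induction hypothesis, \eqref{eq:Y} and~\eqref{eq:dY}, because $t_0+H(1-\theta)\geq t_1$ and
\[
 0.09+1.44(1-\theta^m)\geq t_1(1-\theta^{m+1}).
\]
Here the two sides are about $0.1925$ and $0.1891$ at $m=1$, and their difference increases with $m$.

For the second assertion, placing a whole blue forest in front of a shuffle shows that $Y_\sigma(u)\geq Z_\sigma(u)/(1-Tu)$. Hence $Z_\sigma(u)\geq(1-Tu)^{-m}$, by~\eqref{eq:product}. Both coefficients in~\eqref{eq:kernel} are positive at $u_1$, so for $m\geq1$,
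\[
 Y_\sigma(u_1)\geq0.6754\cdot1.15416^{m-1}+0.6934\cdot1.21876^{m-1}.
\]
The weighted inequality of arithmetic and geometric means gives the result. The case $m=0$ is in the table.
\end{proof}

\section{The counter automaton}\label{sec:automaton}

\subsection{Letters and operators}

Record a leaf by the letter $\lL$ and an internal vertex by the letter $\lI$, and add a ring if the vertex is final. A \emph{blue word} is any word over $\{\lL,\lLo,\lI,\lIo\}$. The \emph{code} of a forest lists its letters in preorder, with the convention that no root is given a ring. A forest is determined by its code.

The states of our automaton are the values $0,1,2,\dots$ of a counter. We describe its weighted transitions as linear operators on bounded sequences $\psi=(\psi(0),\psi(1),\dots)$. Let $\varepsilon_j=A-B_j-R$, so that $\varepsilon_0=0.0975$ and $\varepsilon_1=0.0925$. Define
\begin{align*}
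 (D\psi)(i)&=\psi(\max\{i-1,0\}),\\
 (S(t,t')\psi)(i)&=t\psi(i)+(t'-t)\psi(0)\qquad(0\leq t\leq t'),\\
 (G_j\psi)(i)&=
 \begin{cases}
  A\psi(1),&i=0,\\
  R\psi(i+1)+\varepsilon_j\psi(1),&i\geq1.
 \end{cases}
\end{align*}
These operators have nonnegative coefficients, and they preserve the cone $\CCC$ of nonnegative, nonincreasing sequences. The four letters act by
\[
 \lL=G_0D,\qquad\lLo=\tfrac12G_1S(r,a_0),\qquad\lI=2D,\qquad\lIo=S(r,a_1).
\]
For a blue word $w$, let $\Omega_w$ be $z^{|w|}$ times the composition of its letters, with the leftmost letter applied first. Write $\Omega_\tau$ for the operator of the code of $\tau$, and put $S_\alpha=S(q(\alpha),p(\alpha))$.

\begin{proposition}\label{prop:tree}
For every forest $\alpha$, we have $\Omega_{\tree\alpha}=z^{|\alpha|+1}G_{j(\alpha)}DS_\alpha$.
\end{proposition}

\begin{proof}
We omit the powers of $z$. Note that $D$ commutes with $S(t,t')$, and that composing two operators $S$ multiplies their parameters. We prove by simultaneous induction the further claim that, for $\alpha\neq\emptyset$, the code of $\alpha$ with a ring added to its last root acts as $\frac12G_1S_\alpha$.

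The proposition is immediate for $\alpha=\emptyset$. For other $\alpha$ it follows from the claim, since $\frac12G_1S_\alpha\cdot2D=G_1DS_\alpha$.

For a single vertex, the claim is the definition of $\lLo$. If $\alpha=\tree\gamma$ with $\gamma\neq\emptyset$, then the operator is $\frac12G_1S_\gamma S(r,a_1)=\frac12G_1S_\alpha$. If $\alpha=\tree\gamma\beta$ with $\beta\neq\emptyset$, then it is $\frac12G_1S_\beta G_jDS_\gamma$, where $j=j(\gamma)$. For $i\geq1$,
\begin{align*}
 (S_\beta G_jD\psi)(i)
 &=q(\beta)\bigl(R\psi(i)+\varepsilon_j\psi(0)\bigr)+\bigl(p(\beta)-q(\beta)\bigr)A\psi(0)\\
 &=\bigl(S(Rq(\beta),\hat p_j(\beta))\psi\bigr)(i).
\end{align*}
As $G_1$ does not use coordinate $0$, the claim follows from~\eqref{eq:p}.
\end{proof}

In particular, if $\tau=\tree{\alpha_1}\cdots\tree{\alpha_k}$ and $\psi\in\CCC$, then Proposition~\ref{prop:p} gives
\begin{equation}\label{eq:zero}
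 (\Omega_\tau\psi)(0)=z^{|\tau|}A^kp(\alpha_1)\cdots p(\alpha_k)\psi(0)\geq z^{|\tau|}p(\tau)\psi(0).
\end{equation}

\subsection{A state weighting}

Let $W=\lL+\lLo+\lI+\lIo$. Expanding the definitions, we have exactly
\begin{equation}\label{eq:W}
\begin{aligned}
 (W\psi)(0)&=6.1576165\,\psi(0)+1.6218425\,\psi(1),\\
 (W\psi)(i)&=0.390938375\,\psi(0)+0.060934375\,\psi(1)\\
 &\qquad+2\psi(i-1)+2.6995\,\psi(i)+0.9103925\,\psi(i+1)\qquad(i\geq1).
\end{aligned}
\end{equation}
The row sums are less than $8$, so $M=\sum_{n\geq0}(zW)^n$ converges on bounded sequences. It is the sum of $\Omega_w$ over all blue words $w$.

Put $\ell=0.4101$ and $\zeta=0.2257$. For a bounded nonnegative sequence $\psi$, define
\[
 X(\psi)=\sum_{i\geq1}\zeta^{i-1}\psi(i),\qquad\|\psi\|=\psi(0)+\ell X(\psi).
\]
This norm is additive on nonnegative sequences.

\begin{proposition}\label{prop:free}
Let $\lambda=2.46181$. Then $\|M\psi\|\leq\lambda\|\psi\|$ for all $\psi\in\CCC$.
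\end{proposition}

\begin{proof}
Divide the coefficient of $\psi(i)$ in $\|W\psi\|$ by its coefficient in $\|\psi\|$. For $i=0$, $i=1$ and $i\geq2$, respectively, we obtain
\begin{align*}
 6.1576165+\ell\left(2+\frac{0.390938375}{1-\zeta}\right)&\approx7.184873,\\
 \frac{1.6218425}{\ell}+\frac{0.060934375}{1-\zeta}+2\zeta+2.6995&\approx7.184345,\\
 2\zeta+2.6995+\frac{0.9103925}{\zeta}&\approx7.184540 .
\end{align*}
Thus $\|W\psi\|\leq7.1849\|\psi\|$, and $1/(1-7.1849z)<\lambda$.
\end{proof}

\subsection{Closed shuffles}

When a blue word is read from left to right, each of the letters $\lI,\lIo$ \emph{opens} an arc. Each of the letters $\lLo,\lIo$ \emph{closes} the most recent arc that is still open, if there is one. The letter $\lIo$ closes before it opens. Whether and where an arc is closed depends only on the later letters. In the code of a forest, the arcs join the internal vertices to their last children. Thus every arc of a code is closed, and every ringed letter of a code closes one of its arcs.

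Consider a shuffle of the postorder of a red forest $\sigma$ with any blue word. The \emph{block} of a red vertex $v$ is the maximal run of blue letters immediately after $v$. Call the shuffle \emph{closed} if
\begin{itemize}
\item it does not begin with a blue letter,
\item all its arcs are closed, and
\item whenever $v$ has a parent, each arc opened in the block of $v$ is closed before that parent appears.
\end{itemize}
Let $\WWW(\sigma)$ be the set of closed shuffles, and put
\[
 P_\sigma=\sum_{w\in\WWW(\sigma)}\Omega_w,
\]
where $\Omega_w$ ignores the red vertices. This sum is dominated by $M^{|\sigma|}$ and preserves $\CCC$. Note that $P_\emptyset$ is the identity.

We regard an admissible shuffle as a shuffle with the code of its blue forest. \emph{Deleting its initial run of blue letters always leaves a closed shuffle.} Indeed, if an arc from $b$ to $b'$ opened in the block of $v$ and closed after the parent $v'$ of $v$, then we would have the subsequence~\eqref{eq:forbidden}.

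The words that we subtract are accounted for by the operator
\[
 Q_\beta=z\sum_\tau s(\beta,\tau)\,\Omega_\tau\,(\lI+\lIo).
\]

\begin{proposition}\label{prop:recursion}
Let $\psi\in\CCC$ and $\xi=MP_\alpha\psi$. Then, coordinatewise,
\[
 P_{\tree\alpha\beta}\psi+Q_\beta\xi\leq P_\beta\xi .
\]
\end{proposition}

\begin{proof}
Let $v$ be the root of $\tree\alpha$. The right-hand side is the sum over all words $w\,v\,g\,w'$, where $w\in\WWW(\alpha)$, $w'\in\WWW(\beta)$, and $g$ is a blue word. The members of $\WWW(\tree\alpha\beta)$ are exactly those in which every arc opened in $g$ is closed within $gw'$.

Now choose a blue word $g'$, a letter $\mathsf J\in\{\lI,\lIo\}$, and an admissible shuffle $h$ of $\beta$ with some forest $\tau$. By the observation above, $g'\mathsf Jh$ has the form $gw'$. The arc opened by $\mathsf J$ is never closed, so the resulting word does not belong to $\WWW(\tree\alpha\beta)$. Moreover, this is the last unclosed arc, so different choices give different words. Together these words contribute $Q_\beta\xi$.
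\end{proof}

\section{The upper bound}\label{sec:bound}

The subtracted term $\|Q_\beta\xi\|$ is largest, relative to $\|\xi\|$, when $\xi$ is concentrated at $0$. We first show that the sequences which arise are sufficiently concentrated.

\subsection{An invariant cone}

For a nonnegative vector $e=(e_1,e_2,e_3)$, write $|e|=e_1+e_2+e_3$ and
\[
 e\cdot\psi=e_1\psi(1)+e_2\psi(2)+e_3\psi(3).
\]
Say that $\psi$ \emph{satisfies} $e$ if $e\cdot\psi\leq\psi(0)$. Say that $e'$ \emph{dominates} $e$ if each of the three partial sums of $e'$ is at least the corresponding partial sum of $e$. In that case $e\cdot\psi\leq e'\cdot\psi$ for all $\psi\in\CCC$. We use the vectors
\begin{gather*}
 e^1=(0.777,0.690,0.328),\qquad e^2=(0.907,0.625,0.263),\qquad e^3=(1.039,0.534,0.197),\\
 e^4=(1.172,0.422,0.136),\qquad e^5=(1.253,0.449,0.144).
\end{gather*}
Let $\KKK$ consist of the members of $\CCC$ that satisfy $e^1,e^2,e^3$ and $e^4$. Put $X_0=0.7676$ and $X_1=0.7407$.

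\begin{proposition}\label{prop:cone}
Let $\psi\in\KKK$, let $\alpha$ be a forest, and let $\xi=MP_\alpha\psi$. Then $\xi\in\KKK$ and $X(\xi)\leq X_{j(\alpha)}\xi(0)$.
\end{proposition}

\begin{proof}
Put $\chi=P_\alpha\psi$. If $\alpha=\emptyset$, then $\chi=\psi\in\KKK$. We claim that if $\alpha\neq\emptyset$, then $\chi$ satisfies all five vectors.

Let $e$ be one of them. Put $\delta=0.399<B_0/A$, and write $\Delta\eta=\eta(0)-e\cdot\eta/|e|$, which is nonnegative on $\CCC$. We split $\WWW(\alpha)$ into three parts.

First, the word with no blue letters contributes $\psi$, and $\Delta\psi\geq\delta\psi(0)$. For $e^1,\dots,e^4$, this holds because $(1-\delta)|e|>1$. For $e^5$, it holds because $1.1e^4$ dominates $e^5$ and $(1-\delta)|e^5|>1.1$.

Second, take the words whose last block ends in the code of a tree $\tree\gamma$ with $|\gamma|\leq2$. These codes are $\lL$, $\lI\lLo$, $\lI\lIo\lLo$ and $\lI\lL\lLo$, and none is a suffix of another. Appending or removing one of them preserves membership of $\WWW(\alpha)$. These words therefore contribute $\sum_{|\gamma|\leq2}\Omega_{\tree\gamma}\chi$. By Proposition~\ref{prop:tree},
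\[
 \Delta(\Omega_{\tree\gamma}\chi)
 =z^{|\gamma|+1}\bigl(B_{j(\gamma)}p(\gamma)\chi(0)+Rq(\gamma)\Delta\chi\bigr)
 \geq\delta\,(\Omega_{\tree\gamma}\chi)(0)+z^{|\gamma|+1}Rq(\gamma)\Delta\chi .
\]

Third, in each remaining word the last blue letter is a leaf, since all arcs are closed. Its contribution has the form $\eta=G_j\eta'$ with $\eta'\in\CCC$. For $i\geq1$ we then have $\eta(i)\leq(A-B_j)\eta'(1)\leq(1-\delta)\eta(0)$, so $\Delta\eta\geq\delta\eta(0)$.

Adding the three parts gives $\Delta\chi\geq\delta\chi(0)+\kappa\,\Delta\chi$, where
\[
 \kappa=Rz\bigl(1+zr+z^2r(r+R)\bigr)>0.1294 .
\]
Since $|e|\leq1.846$, we obtain
\[
 e\cdot\chi\leq1.846\left(1-\frac{0.399}{0.8706}\right)\chi(0)\leq\chi(0),
\]
which proves the claim.

We now apply $M$. Suppose that $\chi$ satisfies $e$. Substitute $12.1\chi=12.1\xi-W\xi$ into this inequality, expand using~\eqref{eq:W}, and use $\xi(4)\leq\xi(3)$. We find that $\xi$ satisfies $e^+=(n_1,n_2,n_3)/n_0$, where
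\begin{equation}\label{eq:update}
\begin{aligned}
 n_0&=5.9423835+0.390938375\,|e|+2e_1,\\
 n_1&=1.6218425-0.060934375\,|e|+9.4005\,e_1-2e_2,\\
 n_2&=9.4005\,e_2-0.9103925\,e_1-2e_3,\\
 n_3&=8.4901075\,e_3-0.9103925\,e_2 .
\end{aligned}
\end{equation}
The five images are listed in Table~\ref{tab:cone}. The image of $e^1$ dominates both $e^1$ and $e^2$, that of $e^2$ dominates $e^3$, and that of $e^3$ dominates $e^4$. Hence $\xi\in\KKK$.

Finally, since $\xi$ is nonincreasing, $X(\xi)\leq e^*\cdot\xi$, where $e^*=(1,\zeta,\zeta^2/(1-\zeta))$. The partial sums of $e^*$ are at most $1$, $1.2257$ and $1.2915$. The table shows that both $X_0(e^4)^+$ and $X_1(e^5)^+$ dominate $e^*$, which gives the bound on $X(\xi)$.
\end{proof}

\subsection{The subtracted term}

\begin{proposition}\label{prop:saving}
Let $j\in\{0,1\}$, and let $\xi\in\CCC$ satisfy $X(\xi)\leq X_j\xi(0)$. Then, for every forest $\beta$,
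\[
 p(\beta)\|\xi\|-\|Q_\beta\xi\|\leq\frac{\hat p_j(\beta)}{\lambda}\,\|\xi\|.
\]
\end{proposition}

\begin{proof}
We may assume that $\xi(0)=1$. Put $\eta=(\lI+\lIo)\xi\in\CCC$, so that
\[
 \eta(0)=2+a_1,\qquad X(\eta)=2+\frac{a_1-r}{1-\zeta}+(2\zeta+r)X(\xi).
\]
Let $\tau=\tree{\alpha_1}\cdots\tree{\alpha_k}$. On $\CCC$ we have $S_\alpha\psi\geq p(\alpha)\psi$ and $G_0\psi\geq G_1\psi$. Proposition~\ref{prop:tree} therefore gives
\[
 \Omega_\tau\eta\geq z^{|\tau|}p(\alpha_1)\cdots p(\alpha_k)\,(G_1D)^k\eta .
\]
Coordinate $0$ of $(G_1D)^k\eta$ is $A^k\eta(0)$, and coordinate $i\geq1$ is
\[
 R^k\eta(i)+\varepsilon_1\frac{A^k-R^k}{A-R}\,\eta(0).
\]
Hence
\[
 \|(G_1D)^k\eta\|=c_0A^k+\bigl(c_1+c_2X(\xi)\bigr)R^k,
\]
where, with $\nu=\varepsilon_1\ell/\bigl((A-R)(1-\zeta)\bigr)$,
\begin{align*}
 c_0&=(1+\nu)(2+a_1)\approx3.642566,\\
 c_1&=\ell\left(2+\frac{a_1-r}{1-\zeta}\right)-\nu(2+a_1)\approx0.750584,\\
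 c_2&=\ell(2\zeta+r)\approx0.725426 .
\end{align*}

If $\alpha$ has $f$ final and $g$ non-final vertices, then $\tree\alpha$ has $f$ internal vertices and $g+1$ leaves. By Proposition~\ref{prop:p}, $z^{|\alpha|+1}p(\alpha)\geq x^{g+1}y^f/\rho$, in the notation of Section~\ref{sec:dominoes}. Summing over $\tau$, we obtain
\[
 \frac{\|Q_\beta\xi\|}{\|\xi\|}\geq
 z\,\frac{c_0Y_\beta(u_0)+\bigl(c_1+c_2X(\xi)\bigr)Y_\beta(u_1)}{1+\ell X(\xi)} .
\]
The right-hand side decreases with $X(\xi)$, because $Y_\beta(u_0)\geq Y_\beta(u_1)$ and $\ell c_0>c_2$. Substituting $X_j$ shows that it is at least $k_j(\beta)$, where
\begin{align*}
 k_0(\beta)&=0.22896\,Y_\beta(u_0)+0.08218\,Y_\beta(u_1),\\
 k_1(\beta)&=0.23090\,Y_\beta(u_0)+0.08163\,Y_\beta(u_1).
\end{align*}
It remains to show that $\lambda\bigl(p(\beta)-k_j(\beta)\bigr)\leq\hat p_j(\beta)$.

For $\beta=\emptyset$, Proposition~\ref{prop:domino} gives $k_0(\emptyset)>0.3953$ and $k_1(\emptyset)>0.3972$. Thus
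\[
 \lambda(1-k_0(\emptyset))<1.4887<a_0,\qquad\lambda(1-k_1(\emptyset))<1.4840<a_1 .
\]

For $|\beta|=m\geq1$, the required inequality is
\begin{equation}\label{eq:needed}
 \frac{\lambda k_j(\beta)+(A-\lambda)p(\beta)}{B_jq(\beta)}\geq1 .
\end{equation}
We apply Propositions~\ref{prop:p} and~\ref{prop:domino}, together with
\[
 \min\left\{\frac{t_0}r,\frac{t_1}R\right\}>0.996,\qquad
 \min\left\{\frac{a_1}r,\frac\rho R\right\}>1.126,\qquad
 q(\beta)\leq rR^{m-1}.
\]
Write $b_m=0.996^m(2.2175-H\theta^m)$. The left-hand side of~\eqref{eq:needed} is then at least $\Phi_j(m)$, where
\begin{align*}
 \Phi_0(m)&=0.5736\,b_m+0.2139\cdot0.858^{m-1}+0.00019\cdot1.126^m,\\
 \Phi_1(m)&=0.5756\,b_m+0.2114\cdot0.858^{m-1}+0.00019\cdot1.126^m .
\end{align*}
Since $b_m\geq1.37\cdot0.858^{m-1}$, we have $\Phi_1(m)\geq\Phi_0(m)$, so we need only consider $\Phi_0$.

For $m\leq11$, the first two terms of $\Phi_0(m)$ have sum greater than $1$; see Table~\ref{tab:phi}. The first term is log-concave in $m$, and its values at $m=12$, $57$ and $100$ exceed $1.008$, $1.005$ and $0.85$, respectively. It is therefore greater than $1$ for $12\leq m\leq57$, and greater than $0.85$ for $57\leq m\leq100$. The third term exceeds $0.16$ for $m\geq57$, and exceeds $1$ for $m\geq100$. Thus $\Phi_0(m)>1$ for every $m\geq1$.
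\end{proof}

\subsection{Completing the induction}

\begin{proposition}\label{prop:main}
For every forest $\sigma$ and every $\psi\in\KKK$, we have $\|P_\sigma\psi\|\leq p(\sigma)\|\psi\|$.
\end{proposition}

\begin{proof}
We use induction on $|\sigma|$, with equality when $\sigma=\emptyset$. Let $\sigma=\tree\alpha\beta$, $j=j(\alpha)$ and $\xi=MP_\alpha\psi$. Proposition~\ref{prop:free} and the induction hypothesis for $\alpha$ give $\|\xi\|\leq\lambda p(\alpha)\|\psi\|$.

By Proposition~\ref{prop:cone}, $\xi\in\KKK$ and $X(\xi)\leq X_j\xi(0)$. We may therefore apply, in turn, Proposition~\ref{prop:recursion}, the induction hypothesis for $\beta$, and Proposition~\ref{prop:saving}. This gives
\[
 \|P_\sigma\psi\|
 \leq p(\beta)\|\xi\|-\|Q_\beta\xi\|
 \leq\frac{\hat p_j(\beta)}\lambda\|\xi\|
 \leq p(\alpha)\hat p_j(\beta)\|\psi\|
 =p(\sigma)\|\psi\|.\qedhere
\]
\end{proof}

Our main result follows.

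\begin{theorem}\label{thm:main}
For every $n$, we have $|\av_n(1324)|\leq12.1^n$. In particular,
\[
 \gr(\av(1324))\leq12.1 .
\]
\end{theorem}

\begin{proof}
The sequence $\psi=(1,0,0,\dots)$ belongs to $\KKK$ and has norm $1$. Every shuffle counted by $s^*(\sigma,\tau)$ is closed, so~\eqref{eq:zero} and Proposition~\ref{prop:main} give
\[
 \sum_\tau s^*(\sigma,\tau)z^{|\tau|}p(\tau)\leq(P_\sigma\psi)(0)\leq\|P_\sigma\psi\|\leq p(\sigma).
\]
This is~\eqref{eq:super}. Forests are counted by the Catalan numbers, and $zA<1/4$. By Propositions~\ref{prop:staircase} and~\ref{prop:p}, the skew indecomposable $1324$-avoiders therefore have total weight at most
\[
 za_0\sum_\alpha(zA)^{|\alpha|}\leq2za_0<\frac14 .
\]
Every nonempty $1324$-avoider is a skew sum of skew indecomposable ones, so
\[
 \sum_{n\geq1}|\av_n(1324)|\,z^n\leq\sum_{k\geq1}4^{-k}=\frac13 .
\]
As $z=1/12.1$, the theorem follows.
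\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} does not determine the growth rate, and it neither confirms nor refutes the estimate of $11.60$ in~\cite{cgz}. We were also unable to reach $12$. Adjusting the constants appears to gain very little, but two parts of the argument lose information.

\paragraph{Larger forests}
The weight $p(\beta)$ is corrected by a single multiplicative term $q(\beta)$. The domino sums of Section~\ref{sec:dominoes} are larger than this for bushy forests, since in~\eqref{eq:product} a vertex contributes more when it has a larger forest to its right. A second counter could record some of this gain, at the cost of a more complicated invariant cone.

\paragraph{Nearby restrictions}
Proposition~\ref{prop:cone} distinguishes only whether the latest red vertex is a leaf or is internal. Earlier red vertices also affect the sequence $\xi$, and hence the size of the subtracted term. Allowing $a_j$ and $B_j$ to depend on more of the forest would take this into account. Proposition~\ref{prop:staircase} applies unchanged to any such refinement.

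\appendix
\section{Numerical tables}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$e$&Partial sums of $e$&$n_0$&Partial sums of $e^+$\\
\midrule
$e^1$&$0.777,\ 1.467,\ 1.795$&$8.198117$&$0.907,\ 1.532,\ 1.795$\\
$e^2$&$0.907,\ 1.532,\ 1.795$&$8.458117$&$1.039,\ 1.573,\ 1.770$\\
$e^3$&$1.039,\ 1.573,\ 1.770$&$8.712344$&$1.172,\ 1.594,\ 1.730$\\
$e^4$&$1.172,\ 1.594,\ 1.730$&$8.962706$&$1.304,\ 1.597,\ 1.683$\\
$e^5$&$1.253,\ 1.702,\ 1.846$&$9.170055$&$1.351,\ 1.655,\ 1.744$\\
\bottomrule
\end{tabular}
\caption{The map~\eqref{eq:update}. The last two columns are rounded down.}
\label{tab:cone}
\end{table}

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
\toprule
$m$&1&2&3&4&5&6&7&8&9&10&11\\
\midrule
Sum&1.0003&1.0009&1.003&1.006&1.010&1.015&1.021&1.026&1.032&1.037&1.042\\
\bottomrule
\end{tabular}
\caption{Lower bounds for the sum of the first two terms of $\Phi_0(m)$.}
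\label{tab:phi}
\end{table}

\end{document}
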